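\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\def\d{{\rm d}}
\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}

\begin{document}

\title[A short proof of the gradient formula]
{A short proof of the gradient formula for stochastic equations
driven by independent L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the equation $\d X=b(X)\d t+\d Z$, where the coordinates of $Z$ are
independent L\'evy processes. Kulik, Peszat and Priola proved that its
semigroup satisfies
$$
\nabla P_tf(x)=\E\, f(X^x(t))Y(t,x),\qquad f\in B_b(\R^d),
$$
with short-time $L^1$-estimates for $Y$. We give a short proof of their theorem
by selecting one jump of each coordinate and integrating by parts in $\R^d$.
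The proof gives the estimates in $L^2$, with the supremum over $x$ inside the
expectation. Changing one parameter gives the sharp rate in the cylindrical
$\alpha$-stable case for all $\alpha\in(0,2)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $Z=(Z_1,\ldots,Z_d)^*$ be a L\'evy process with coordinates
\begin{equation}\label{EZ}
Z_j(t)=\int_0^t\!\!\int_{|\eta|\ge1}\eta\,\Pi_j(\d s,\d\eta)
+\int_0^t\!\!\int_{|\eta|<1}\eta\,[\Pi_j(\d s,\d\eta)-\d s\,m_j(\d\eta)].
\end{equation}
Here $m_1,\ldots,m_d$ are L\'evy measures on $\R$, and the $\Pi_j$ are
independent Poisson random measures with intensities $\d s\,m_j(\d\eta)$. For a
Lipschitz map $b\colon\R^d\to\R^d$, let $X^x$ solve
\begin{equation}\label{ESDE}
\d X^x(t)=b(X^x(t))\d t+\d Z(t),\qquad X^x(0)=x,
\end{equation}
and put $P_tf(x)=\E\,f(X^x(t))$ for $f$ in the space $B_b(\R^d)$ of bounded
Borel functions. We are concerned with the representation
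\begin{equation}\label{EBEL}
\nabla P_tf(x)=\E\,f(X^x(t))Y(t,x),
\end{equation}
in which one random field $Y$ serves for all $f\in B_b(\R^d)$.

For diffusions, such formulae are due to Bismut \cite{Bismut} and to Elworthy
and Li \cite{EL}. For jump noise whose L\'evy measure has a density in $\R^d$,
see \cite{Takeuchi,Zhang,WXZ} and, more recently, \cite{HZhang}. The L\'evy
measure of \eqref{EZ} is carried by the coordinate axes, so it has no density
when $d\ge2$. For cylindrical $\alpha$-stable noise with $\alpha>1/2$, gradient
estimates were obtained in \cite{CHZ} by Littlewood--Paley theory.
Formula \eqref{EBEL} for the noise \eqref{EZ} is a theorem of Kulik, Peszat and
Priola \cite{KPP}. Our purpose is to simplify its proof.

The proof in \cite{KPP} builds a Malliavin calculus from the Girsanov theorem
for Poisson measures, and perturbs infinitely many jumps at once. The columns of
the resulting Malliavin matrix have different, small, random sizes. Its inverse
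is unbounded, and much of the work goes into comparing this inverse and its
derivative with their counterparts for $b=0$.

We vary only $d$ jumps, one in each coordinate. For small $t$, the Jacobian of
$X^x(t)$ with respect to their sizes is $I+O(t)$, and the second derivatives are
$O(t)$, \emph{with deterministic constants}. We invert this Jacobian first and
average over the choice of jumps afterwards. The drift is then handled by
Gronwall's lemma, and all that remains to be estimated is a one-dimensional
Fisher information. Apart from standard facts on ODEs and L\'evy processes, the
only result we quote is the Mecke formula \eqref{EMecke}.

The closest precedent for this method is due to F.-Y.~Wang
\cite[Section~3]{Wang}. He treats linear equations whose L\'evy measure dominates
an infinite absolutely continuous one. He averages over a single jump with
normalized weights, applies the Mecke formula, and bounds the gradient through a
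negative moment of the normalizing sum. We take these ideas and the shape of the
weight from him; for $d=1$ and $b=0$ our formula is a case of his. What we add is
the simultaneous selection of $d$ jumps and the inversion of their Jacobian,
which accommodates both the singular noise and the nonlinear drift. Comparison
with the case $b=0$ on a short time interval comes from \cite{KPP}. Related
devices are integration by parts in finitely many jump sizes \cite{BC} and the
lent particle method \cite{BD}.

\section{Main result}

Vectors are columns, while gradients and the fields $Y$ are rows. We write
$Q_tf(x)=\E\,f(x+Z(t))$ for the semigroup with $b=0$, and $\|\cdot\|_{L^2}$ for
the norm of $L^2(\P)$. The following theorem is proved in Section~\ref{S5}.

\begin{theorem}\label{T1}
Suppose that there are $\rho>0$, $\delta>0$ and $\kappa>1$ such that the
following conditions hold for $j=1,\ldots,d$.
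\begin{itemize}
\item[(i)] The map $b$ is of class $C^2$, with bounded derivatives of orders one
and two.
\item[(ii)] $\liminf_{\varepsilon\downarrow0}\varepsilon^\rho\,
m_j\{|\eta|\ge\varepsilon\}>0$.
\item[(iii)] On $(-\delta,\delta)$ the measure $m_j$ has a density
$\rho_j\in C^1((-\delta,\delta)\setminus\{0\})$, and $I_j(\delta)<\infty$, where
$$
I_j(r):=\int_{-r}^{r}\Big[|\eta|^{2\kappa}
\Big(\frac{\rho_j'(\eta)}{\rho_j(\eta)}\Big)^2+|\eta|^{2\kappa-2}\Big]
\rho_j(\eta)\,\d\eta
$$
and $\rho_j'/\rho_j:=0$ on $\{\rho_j=0\}$.
\end{itemize}
Then there exist random fields $Y(t)$ and $Y(t,x)$, $t>0$, $x\in\R^d$, the
latter continuous in $x$, with the following properties. For every
$f\in B_b(\R^d)$ and $t>0$, the functions $Q_tf$ and $P_tf$ are of class $C^1$,
and
$$
\nabla Q_tf(x)=\E\,f(x+Z(t))Y(t),\qquad \nabla P_tf(x)=\E\,f(X^x(t))Y(t,x).
$$
With $\gamma=\frac\kappa\rho-\frac12$, for every $T>0$ and all $t\in(0,T]$,
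\begin{align}
\|Y(t)\|_{L^2}+\big\|\sup_x|Y(t,x)|\big\|_{L^2}&\le C_T\,t^{-\gamma},\label{EA}\\
\big\|\sup_x|Y(t,x)-Y(t)|\big\|_{L^2}&\le C_T\,t^{1-\gamma}.\label{EB}
\end{align}
\end{theorem}

\begin{remark}
This contains \cite[Theorem~1]{KPP}, which has the same exponents, with
$L^1$-norms and with the supremum outside the expectation. The further
assumption $\int_{-\delta}^\delta|\eta|^\kappa\rho_j(\eta)\d\eta<\infty$ listed
there is not used here.
\end{remark}

\begin{remark}
Our fields are explicit functions of the path of $Z$; see \eqref{EW} and
\eqref{EY}. They are not the fields constructed in \cite{KPP}, although by
\eqref{EBEL} the two versions of $Y(t,x)$ have the same conditional expectation
given $X^x(t)$.
\end{remark}

\begin{remark}\label{Rgamma}
We have $\gamma>0$. Indeed,
$\varepsilon^2m_j\{|\eta|\ge\varepsilon\}\le\int(\eta^2\wedge1)\,m_j(\d\eta)$ for
$\varepsilon\le1$, so (ii) forces $\rho\le2$.
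\end{remark}

\section{Integration by parts in selected jumps}\label{S3}

Fix $t>0$ and $r\in(0,\delta)$, and define $\phi\in C^1(\R)$ by
$$
\phi(\eta)=|\eta|^{2\kappa}\,(1-|\eta|/r)_+^2 .
$$
Differentiating $\sqrt\phi$, we see that for $0<|\eta|<r$,
\begin{equation}\label{Ephi}
\phi(\eta)\le|\eta|^{2\kappa},\qquad
\phi'(\eta)^2/\phi(\eta)\le4\kappa^2|\eta|^{2\kappa-2}.
\end{equation}
Let $(e_j)$ be the canonical basis of $\R^d$. For a c\`adl\`ag path
$z\colon[0,t]\to\R^d$, times $s=(s_1,\ldots,s_d)\in(0,t]^d$ and sizes
$\xi\in\R^d$, put
$$
z^{s,\xi}=z+\sum_{j=1}^d\xi_je_j\mathbf 1_{[s_j,t]},\qquad
S_j(z)=\sum_{0<v\le t}\phi(\Delta z_j(v)).
$$
We abbreviate $S_j=S_j(Z)$. Almost surely $0<S_j<\infty$, because
$m_j\{\phi>0\}=\infty$ by (ii), and $\E\,S_j=t\int\phi\,\d m_j<\infty$.

For a measurable function $G(z,s)$, define the random variable
$$
\langle G\rangle=\sum_{s\in(0,t]^d}G(Z,s)
\prod_{j=1}^d\frac{\phi(\Delta Z_j(s_j))}{S_j}.
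$$
Only countably many weights are nonzero, and they sum to one. Thus
$\langle G\rangle$ is the mean of $G$ when one jump of each $Z_j$ is selected
with probability proportional to $\phi$. The first lemma describes the sizes of
the selected jumps by means of the random function
$$
w(\xi)=\prod_{j=1}^dw_j(\xi_j),\qquad
w_j(\eta)=\frac{\phi(\eta)\rho_j(\eta)}{S_j+\phi(\eta)},
$$
where $w_j(\eta)=0$ unless $0<|\eta|<r$.

\begin{lemma}\label{L1}
If $G\ge0$ or $\E\langle|G|\rangle<\infty$, then
$$
\E\langle G\rangle
=\int_{(0,t]^d}\E\int_{\R^d}G(Z^{s,\xi},s)\,w(\xi)\,\d\xi\,\d s .
$$
\end{lemma}

\begin{proof}
We may assume $G\ge0$. The Mecke formula \cite[Theorem~4.1]{LP} states that, for
a Poisson random measure $\Pi$ with $\sigma$-finite intensity $\lambda$ and any
measurable $h\ge0$,
\begin{equation}\label{EMecke}
\E\int h(\Pi,y)\,\Pi(\d y)=\int\E\,h(\Pi+\delta_y,y)\,\lambda(\d y).
\end{equation}
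Now $\langle G\rangle$ is the integral of $G(Z,s)\prod_j(\phi(\xi_j)/S_j)$ with
respect to $\prod_j\Pi_j(\d s_j,\d\xi_j)$. Adding an atom $(s_j,\xi_j)$ to $\Pi_j$
adds $\phi(\xi_j)$ to $S_j=\int_0^t\int\phi\,\d\Pi_j$. It also adds
$\xi_j\mathbf 1_{[s_j,t]}$ to $Z_j$, if we realize \eqref{EZ} as the a.s.\ uniform
limit of the integrals over $|\eta|>\varepsilon_n$, for a fixed sequence
$\varepsilon_n\downarrow0$. It remains to apply \eqref{EMecke} to the independent
measures $\Pi_1,\ldots,\Pi_d$ in turn.
\end{proof}

The logarithmic gradient of $w$ is expressed through the row vector
$\ell=(\ell_1,\ldots,\ell_d)$, where
$$
\ell_k(z,s)=\Big(\frac{\rho_k'}{\rho_k}+\frac{\phi'}{\phi}
-\frac{\phi'}{S_k(z)}\Big)(\Delta z_k(s_k))
$$
if $0<|\Delta z_k(s_k)|<r$, and $\ell_k(z,s)=0$ otherwise.

\begin{lemma}\label{L2}
For $k=1,\ldots,d$,
\begin{equation}\label{EFisher}
\E\langle\ell_k^2\rangle\le8\kappa^2\,t\,I_k(r)\,\E\,S_k^{-1}.
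\end{equation}
For each $s\in(0,t]^d$, almost surely, all $h\in C^1(\R^d)$ satisfy
\begin{equation}\label{EIBP}
\int_{\R^d}\partial_{\xi_k}h(\xi)\,w(\xi)\,\d\xi
=-\int_{\R^d}h(\xi)\,\ell_k(Z^{s,\xi},s)\,w(\xi)\,\d\xi .
\end{equation}
\end{lemma}

\begin{proof}
Fix $s$. Almost surely $Z_k$ has no jump at $s_k$. Then the $k$-th coordinate of
$Z^{s,\xi}$ jumps by $\xi_k$ at $s_k$, and $S_k(Z^{s,\xi})=S_k+\phi(\xi_k)$. Hence
\begin{equation}\label{Escore}
w_k'(\xi_k)=\ell_k(Z^{s,\xi},s)\,w_k(\xi_k),\qquad\xi_k\ne0 .
\end{equation}
At zeros of $w_k$ both sides vanish, since $w_k$ is a non-negative $C^1$ function
on $\R\setminus\{0\}$. On $\{w_k>0\}$ we have
$0\le\frac1\phi-\frac1{S_k+\phi}\le\frac1\phi$, and so by \eqref{Ephi},
\begin{equation}\label{Ew}
\int_{\{w_k>0\}}\frac{(w_k')^2}{w_k}\,\d\eta
\le\frac1{S_k}\int_{-r}^r\Big(\Big|\frac{\rho_k'}{\rho_k}\Big|
+\frac{|\phi'|}{\phi}\Big)^2\phi\rho_k\,\d\eta
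\le\frac{8\kappa^2I_k(r)}{S_k}.
\end{equation}
As $\ell_k$ depends only on $(z_k,s_k)$, Lemma~\ref{L1} for the single process
$Z_k$ shows that $\E\langle\ell_k^2\rangle$ equals $t$ times the expectation of
the left side of \eqref{Ew}. This proves \eqref{EFisher}.

Since $w_k$ is integrable, \eqref{Ew} and the Cauchy--Schwarz inequality show
that $w_k'$ is integrable. Thus the limits $w_k(0\pm)$ exist. Both are zero,
because $\int|\eta|^{-1}w_k(\eta)\,\d\eta\le rI_k(r)/S_k<\infty$. So $w_k$ is
absolutely continuous on $\R$, with compact support. Integration by parts in
$\xi_k$ and \eqref{Escore} give \eqref{EIBP}.
\end{proof}

\section{Derivatives of $X^x$ in the selected jumps}\label{S4}

For a c\`adl\`ag path $z$, let $\Phi(x,z)=u(t)$, where $u$ solves
$$
u(v)=x+z(v)+\int_0^vb(u(\sigma))\,\d\sigma,\qquad v\in[0,t].
$$
The map $\Phi$ is measurable by Picard iteration, and $X^x(t)=\Phi(x,Z)$.

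\begin{lemma}\label{L3}
There are $t_0\in(0,1]$ and $C$, depending only on $d$ and the bounds in
{\rm(i)}, such that the following holds for all $t\le t_0$, all $z$ and all
$s\in(0,t]^d$. The map $F(x,\xi)=\Phi(x,z^{s,\xi})$ is of class $C^2$, and
$\nabla_\xi F$ is invertible. The matrix $A$ and the row vector $a$ given by
$$
A=(\nabla_\xi F)^{-1}\nabla_xF,\qquad a_j=\sum_{k=1}^d\partial_{\xi_k}A_{kj}
$$
satisfy, at every point $(x,\xi)$,
\begin{equation}\label{EAa}
\|\nabla_xF-I\|+\|A-I\|+|a|\le Ct .
\end{equation}
\end{lemma}

\begin{proof}
We have $F(x,\xi)=x+\xi+z(t)+R(t)$, where
$$
R(v)=\int_0^vb\big(x+z^{s,\xi}(\sigma)+R(\sigma)\big)\,\d\sigma .
$$
The solution $R$ is of class $C^2$ in the parameters $(x,\xi)$, by the usual
application of the implicit function theorem in $C([0,t];\R^d)$. The term
$x+z^{s,\xi}(\sigma)$ is affine in $(x,\xi)$, with partial derivatives of norm at
most one. If $\partial,\partial'$ are first order partial derivatives in
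$(x,\xi)$, and $L$ bounds the norms of $\nabla b$ and $\nabla^2b$, it follows that
\begin{align*}
|\partial R(v)|&\le L\int_0^v(1+|\partial R|)\,\d\sigma,\\
|\partial\partial'R(v)|&\le L\int_0^v
\big[(1+|\partial R|)(1+|\partial'R|)+|\partial\partial'R|\big]\,\d\sigma .
\end{align*}
By Gronwall's lemma both are at most $Cv$ for $v\le1$. Thus $\nabla_xF-I$,
$\nabla_\xi F-I$ and all second derivatives of $F$ are bounded by $Ct$. Choose
$t_0$ so that $\|\nabla_\xi F-I\|\le1/2$ for $t\le t_0$. Then
$\|(\nabla_\xi F)^{-1}\|\le2$, and \eqref{EAa} follows from
\begin{align*}
A-I&=(\nabla_\xi F)^{-1}(\nabla_xF-\nabla_\xi F),\\
\partial A&=(\nabla_\xi F)^{-1}
\big(\partial\nabla_xF-(\partial\nabla_\xi F)A\big).\qedhere
\end{align*}
\end{proof}

We denote by $A^x(z,s)$ and $a^x(z,s)$ the values of $A$ and $a$ at $(x,0)$.
These functions are measurable, and continuous in $x$. Since
$(z^{s,\xi})^{s,\xi'}=z^{s,\xi+\xi'}$, the values of $A$ and $a$ at $(x,\xi)$ are
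$A^x(z^{s,\xi},s)$ and $a^x(z^{s,\xi},s)$.

\section{Proof of Theorem \ref{T1}}\label{S5}

\subsection{Small times and smooth functions}
Let $t\le t_0$, take $r=\delta/2$, and put $H(t)=\langle|\ell|^2\rangle^{1/2}$.
Corollary~\ref{C1} below gives $\E\,S_k^{-1}\le Ct^{-2\kappa/\rho}$. Hence, by
\eqref{EFisher},
\begin{equation}\label{EH}
\|H(t)\|_{L^2}\le Ct^{-\gamma},\qquad t\in(0,t_0].
\end{equation}
In particular the sums
\begin{equation}\label{EW}
W(t)=-\langle\ell\rangle,\qquad W(t,x)=-\langle\ell A^x+a^x\rangle
\end{equation}
converge absolutely outside a null set independent of $x$, on which we set them
equal to zero. The field $W(t,x)$ is continuous in $x$ by dominated convergence.
As $\langle\cdot\rangle$ is an average, \eqref{EAa} gives the pathwise bounds
\begin{equation}\label{Epath}
|W(t)|\le H(t),\qquad\sup_x|W(t,x)-W(t)|\le Ct\,(1+H(t)).
\end{equation}

Let $f\in C_b^1(\R^d)$, fix $x$, and set
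$$
G_1(z,s)=\nabla_x[f(\Phi(x,z))],\qquad
G_2(z,s)=-f(\Phi(x,z))\,(\ell A^x+a^x)(z,s).
$$
Take $z=Z$ in Lemma~\ref{L3}. By the chain rule,
$G_1(Z^{s,\xi},s)=\nabla_\xi[f(F)]\,A$. The $j$-th entry of this row is
$\sum_k\partial_{\xi_k}[f(F)A_{kj}]-f(F)a_j$. Applying \eqref{EIBP} with
$h=f(F)A_{kj}$, we get for each $s$, almost surely,
$$
\int_{\R^d}G_1(Z^{s,\xi},s)\,w(\xi)\,\d\xi
=\int_{\R^d}G_2(Z^{s,\xi},s)\,w(\xi)\,\d\xi .
$$
Since $G_1$ is bounded and $|G_2|\le C\|f\|_\infty(1+|\ell|)$, Lemma~\ref{L1}
yields $\E\langle G_1\rangle=\E\langle G_2\rangle$. Neither $G_1$ nor
$f(\Phi(x,z))$ depends on $s$, so this identity reads
\begin{equation}\label{Esmall}
\nabla P_tf(x)=\E\,\nabla_x[f(X^x(t))]=\E\,f(X^x(t))W(t,x).
\end{equation}
Differentiation under the expectation is justified by \eqref{EAa}.

\subsection{General case}
Still for $t\le t_0$, integrate \eqref{Esmall} along a segment:
\begin{equation}\label{Eseg}
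P_tf(x+y)-P_tf(x)
=\int_0^1\E\big[f(X^{x+\theta y}(t))W(t,x+\theta y)\big]\,y\,\d\theta .
\end{equation}
Both sides are integrals of $f$ against finite signed measures. They agree on
$C_b^1(\R^d)$, hence on $B_b(\R^d)$. In particular $P_tf$ is Lipschitz for every
$f\in B_b(\R^d)$. If $f\in C_b(\R^d)$, then $x\mapsto\E\,f(X^x(t))W(t,x)$ is
continuous by dominated convergence, and \eqref{Eseg} shows that it is the
gradient of $P_tf$.

Now let $t>0$ and $f\in B_b(\R^d)$ be arbitrary. Define
\begin{equation}\label{EY}
\tau=\min(t/2,t_0),\qquad Y(t)=W(\tau),\qquad Y(t,x)=W(\tau,x).
\end{equation}
The function $g=P_{t-\tau}f=P_\tau(P_{t-2\tau}f)$ belongs to $C_b(\R^d)$.
Therefore $P_tf=P_\tau g$ is of class $C^1$, and
$$
\nabla P_tf(x)=\E\,g(X^x(\tau))W(\tau,x)=\E\,f(X^x(t))Y(t,x).
$$
The last step is the Markov property, since $W(\tau,x)$ depends only on the
restriction of $Z$ to $[0,\tau]$. For $b=0$ the same $t_0$ is admissible, and
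$A=I$, $a=0$. This gives the formula for $Q_t$ with the field $Y(t)$.

Finally, $\min(1/2,t_0/T)\,t\le\tau\le t$ for $t\le T$, and $1\le\tau^{-\gamma}$ by
Remark~\ref{Rgamma}. So \eqref{EH} and \eqref{Epath}, used at time $\tau$, give
\eqref{EA} and \eqref{EB}. \qed

\section{A negative moment}\label{S6}

Here we supply the bound on $\E\,S_j^{-1}$ used in \eqref{EH}. It rests on the
fact that a single jump bounds $S_j$ from below.

\begin{lemma}\label{L4}
Let $r\in(0,\delta)$ and $c,\varepsilon_0>0$ be such that
\begin{equation}\label{Elow}
m_j\{\varepsilon\le|\eta|\le r/2\}\ge c\,\varepsilon^{-\rho},
\qquad0<\varepsilon\le\varepsilon_0 .
\end{equation}
Then $\E\,S_j^{-1}\le C(\varepsilon_0^{-2\kappa}+t^{-2\kappa/\rho})$ for all $t>0$,
where $C$ depends only on $c$, $\kappa$ and $\rho$.
\end{lemma}

\begin{proof}
If $\varepsilon\le|\eta|\le r/2$, then $4\phi(\eta)\ge\varepsilon^{2\kappa}$. On
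the event $\{4S_j<\varepsilon^{2\kappa}\}$ the process $Z_j$ thus has no jump of
such a size up to time $t$. For $\varepsilon\le\varepsilon_0$ this has probability
at most $\exp(-ct\varepsilon^{-\rho})$. With $u=\varepsilon^{-2\kappa}$ we obtain
$$
\E\,\frac1{4S_j}=\int_0^\infty\P\Big(\frac1{4S_j}>u\Big)\d u
\le\varepsilon_0^{-2\kappa}+\int_0^\infty\exp\big(-ctu^{\rho/(2\kappa)}\big)\d u .
$$
The last integral equals $\Gamma(1+2\kappa/\rho)(ct)^{-2\kappa/\rho}$.
\end{proof}

For a fixed $r$, condition (ii) implies \eqref{Elow} with some $c$ and
$\varepsilon_0$, since $m_j\{|\eta|>r/2\}<\infty$. This gives the required bound.

\begin{corollary}\label{C1}
If $r=\delta/2$, then $\E\,S_j^{-1}\le Ct^{-2\kappa/\rho}$ for $t\in(0,1]$.
\end{corollary}

\section{Sharp estimates for stable-like coordinates}\label{S7}

For $\alpha$-stable coordinates, condition (iii) requires $\kappa>1+\alpha/2$, so
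that $\gamma>1/\alpha$. The exponent $1/\alpha$, which is optimal by scaling when
$b=0$, is reached in $L^1$ in \cite[Section~8]{KPP} by a separate argument. In our
construction it suffices to take $r$ of order $t^{1/\alpha}$. A cut-off at this
scale is familiar from the case of a L\'evy density in $\R^d$; see \cite{WXZ}.

\begin{theorem}\label{T2}
Let {\rm(i)--(iii)} hold with $\rho=\alpha\in(0,2)$, and suppose that
\begin{equation}\label{Estable}
I_j(r)\le Cr^{2\kappa-2-\alpha},\qquad r\in(0,\delta),\quad j=1,\ldots,d .
\end{equation}
Then the conclusions of Theorem~\ref{T1} hold with $\gamma=1/\alpha$.
\end{theorem}

\begin{remark}
Conditions (iii) and \eqref{Estable} hold with $\kappa=2$ whenever the $C^1$
densities satisfy $\rho_j(\eta)\le C|\eta|^{-1-\alpha}$ and
$|\rho_j'(\eta)|\le C\rho_j(\eta)/|\eta|$ for $0<|\eta|<\delta$. Thus
Theorem~\ref{T2} covers all nonzero $\alpha$-stable L\'evy measures $m_j$,
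symmetric or not. It gives
$$
|\nabla P_tf(x)|\le C_T\,t^{-1/\alpha}\big(P_t(f^2)(x)\big)^{1/2},
\qquad t\in(0,T].
$$
\end{remark}

\begin{proof}[Proof of Theorem \ref{T2}]
By \eqref{Estable},
$$
m_j\{r/2<|\eta|\le r\}\le(r/2)^{2-2\kappa}I_j(r)\le Cr^{-\alpha},
\qquad r\in(0,\delta).
$$
Summing over dyadic shells and adding the finite mass of $\{|\eta|>\delta/2\}$,
we get $m_j\{|\eta|>r/2\}\le C_1r^{-\alpha}$. By (ii) there are
$c,\varepsilon_1>0$ with $m_j\{|\eta|\ge\varepsilon\}\ge2c\,\varepsilon^{-\alpha}$
for $\varepsilon\le\varepsilon_1$. Choose $\theta>0$ with
$\theta\delta\le\varepsilon_1$ and $C_1\theta^\alpha\le c$. Then \eqref{Elow} holds
for every $r\in(0,\delta)$, with $\varepsilon_0=\theta r$.

For $t\le t_0$ take $r=\frac\delta2\,t^{1/\alpha}$. Lemma~\ref{L4} gives
$\E\,S_j^{-1}\le Ct^{-2\kappa/\alpha}$, and by \eqref{EFisher} and \eqref{Estable},
$$
\E\,H(t)^2\le C\,t\cdot t^{(2\kappa-2-\alpha)/\alpha}\cdot t^{-2\kappa/\alpha}
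=Ct^{-2/\alpha}.
$$
This is \eqref{EH} with $\gamma=1/\alpha$. The choice of $r$ enters
Section~\ref{S5} only through \eqref{EH}, so the rest of that proof applies
unchanged.
\end{proof}

\end{document}
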